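\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\newcommand\cl{\operatorname{cl}}
\newcommand\sgn{\operatorname{sign}}
\newcommand\St{\operatorname{St}}
\newcommand\cL{\mathcal{L}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\Jor{J^{\mathrm{or}}}

\begin{document}

\begin{center}
{\Large\bf Higher-dimensional joints in matroids\\ and oriented matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\footnotesize \noindent {\it Abstract:} Guth and Suk asked whether $L$ lines of a matroid can form $L^{2-\varepsilon}$ joints of dimension $n\ge4$. We show that they cannot. The number of such joints is $O(L^{5/3})$, and the optimal exponent tends to $3/2$ as $n$ grows. For orientable matroids we prove that the optimal exponent in dimension four is exactly $3/2$, and that the joints theorem fails in every dimension $n\ge4$.\par}

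\thispagestyle{empty}

\section{Introduction}

Let $\cL$ be a set of lines (rank-two flats) of a finite simple matroid. A point is an \emph{$n$-joint} of $\cL$ if it lies on $n$ lines of $\cL$ whose union has rank $n+1$. The problem of counting joints in $\bbR^3$ goes back to Chazelle et al.\ \cite{chazelle}. The joints theorem states that $L$ lines in $\bbR^n$ have $O_n(L^{n/(n-1)})$ $n$-joints, which is the number given by a grid. It was proved with polynomials by Guth and Katz \cite{GK} for $n=3$, and by Kaplan, Sharir and Shustin \cite{KSS} and Quilodr\'an \cite{Q} for all $n$. It holds over every field (see \cite{CI}).

Let $J_n(L)$ be the largest number of $n$-joints of a set of at most $L$ lines in a simple matroid. In 2015 Guth and Suk \cite{GS} showed that $J_3(L)=o(L^2)$, but that $J_3(L)\ge L^{2-\varepsilon}$ for every $\varepsilon>0$ and arbitrarily large $L$. Their upper bound applies in all dimensions, whereas their examples have rank four. They asked (\cite{GS}, Section 4) whether $L$ lines can also have $L^{2-\varepsilon}$ $n$-joints for larger $n$. To our knowledge, the grid and the bound $o(L^2)$ have remained the best estimates for $n\ge4$.

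We give a negative answer for every $n\ge4$. More precisely, for large $L$ we prove that
\[ c_n\frac{L^{3/2}}{\sqrt{\log L}}\ \le\ J_n(L)\ \le\ C_nL^{\frac32+\frac1{4\gamma+2}},
\qquad \gamma=\Big\lfloor \frac{(n-2)^2}{4}\Big\rfloor \]
(Theorems \ref{upper} and \ref{lower}). The upper exponent is $5/3$ for $n=4$ and $8/5$ for $n=5$. Thus the optimal exponent tends to $3/2$ for matroids, while it tends to $1$ for vector spaces.

We then consider $\Jor_n(L)$, the same maximum taken over orientable matroids. We show that
\[ L^{3/2}e^{-C\sqrt{\log L}}\ \le\ \Jor_4(L)\ \le\ CL^{3/2}, \]
to be compared with the exponent $4/3$ in $\bbR^4$, and that $\Jor_n(L)\ge c_nL^{(n-1)/(n-2)}$ for $n\ge5$ (Theorems \ref{orupper} and \ref{orlower}). The Szemer\'edi--Trotter theorem extends to oriented matroids, since it holds for pseudolines \cite{CEGSW}. Our examples show that the joints theorem has no such extension when $n\ge4$.

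Three ideas come from \cite{GS}: a flat of small rank contains at most $L$ joints; concurrent lines that are dependent in real space can be made independent in a matroid; and Behrend's sets can remove the obstacles to doing so. Other sources are indicated where they are used. For oriented matroids we refer to \cite{oriented}. The letters $c$ and $C$ denote positive constants that depend only on their subscripts.

\section{Lines in a flat of small rank} \label{flats}

In this section we bound $J_n(L)$ from above. We first see that a flat of rank $n$ contains few lines. We then use a random array of lines to find such a flat that contains many.

We will often use the fact that a line with two points in a flat is contained in that flat. In particular, adding a line to a set that it meets raises the rank by at most one. It follows that an $n$-joint is also an $m$-joint for $2\le m\le n$.

Let $k>0$. An \emph{$(n,k)$-system} in a simple matroid consists of a nonempty set $\cL$ of lines, a set $\cJ$ of points and, for each $p\in\cJ$, a set $\cL_p\subseteq\cL$ of $n$ lines through $p$ whose union has rank $n+1$. We require that each line of $\cL$ belong to at least $k$ of the sets $\cL_p$. Two distinct lines $x,y\in\cL$ are \emph{neighbors} if they belong to a common $\cL_p$. In that case $p$ is the unique point $x\cap y$. The number $d(x)$ of neighbors of $x$ satisfies $k\le d(x)\le|\cL|$.

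\begin{lem}\label{system}
Let $n\ge 2$.

(i) If a set of at most $L$ lines has $J>0$ $n$-joints, then some subset of it carries an $(n,J/L)$-system.

(ii) In an $(n,k)$-system with at most $L$ lines, a flat of rank at most $n$ contains at most $nL/k$ lines of the system.
\end{lem}

\begin{proof}[Proof of (i)]
Choose a set $\cL_p$ for each joint $p$. As long as some line belongs to fewer than $J/L$ of the remaining sets $\cL_p$, delete this line and the corresponding points $p$. Fewer than $J$ points are deleted, so what remains is an $(n,J/L)$-system.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $F$ be the flat. For each $p\in\cJ\cap F$, some line of $\cL_p$ is not contained in $F$, and this line meets $F$ only in $p$. Hence $|\cJ\cap F|\le L$. There are therefore at most $nL$ pairs $(x,p)$ with $x\in\cL_p$ and $x\subseteq F$. Each line of $\cL$ contained in $F$ occurs in at least $k$ of them.
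\end{proof}

Fix an $(n,k)$-system with at most $L$ lines, and put $t=k^2/L$ and $D=\sum_x d(x)$. Note that $t\le k$. A \emph{stationary walk} starts at a line $x$ with probability $d(x)/D$ and moves at each step to a uniformly chosen neighbor. A walk $(x_0,\ldots,x_h)$ with $h\ge1$ thus has probability $D^{-1}\prod_{i=1}^{h-1}d(x_i)^{-1}$. Consecutive terms of a stationary walk again form a stationary walk. If an inner term stands between $x$ and $z$, then its conditional law, given all the other terms, is
\[ q(y\mid x,z)=\frac1{d(y)\,\omega(x,z)},\qquad\text{where}\quad \omega(x,z)=\sum_{y'}\frac1{d(y')}. \]
Here $y$ and $y'$ range over the common neighbors of $x$ and $z$. Consequently, replacing this term by a fresh sample from $q(\cdot\mid x,z)$ gives another stationary walk.

We call a closed walk $(x,y,z,y')$ a \emph{quadrilateral} if each of its four lines meets the preceding line and the following line in two different points. Each line of a quadrilateral is then contained in the closure of those two lines.

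\begin{lem}\label{square}
Let $(x,y,z)$ be a stationary walk and let $y'$ be a fresh sample from $q(\cdot\mid x,z)$. Then the expected value of $q(y'\mid x,z)$ is at most $1/t$, and $(x,y,z,y')$ is a quadrilateral with probability at least $1-4n/t$.
\end{lem}

\begin{proof}
The walk $(x,y',z)$ is stationary. Summing over the pairs $(x,z)$ that have a common neighbor, we find that the expected value is
\[ \sum_{x,z}\sum_{y'}\frac{1}{D\,d(y')^2\,\omega(x,z)}\le\frac{|\cL|^2}{Dk}\le\frac{|\cL|}{k^2}\le\frac1t. \]
Fewer than $n$ neighbors of a given line pass through a given point of that line. Hence each of the events $x\cap y=z\cap y$ and $x\cap y'=z\cap y'$ has probability at most $n/k\le n/t$.

Given $x$ and $z$, the lines $y$ and $y'$ are independent with law $q(\cdot\mid x,z)$. Group the common neighbors by the point in which they meet $x$. Each group has at most $n$ members. By the Cauchy--Schwarz inequality, $y$ and $y'$ fall in the same group with conditional probability at most $n\sum_{y''}q(y''\mid x,z)^2$. The expected value of this quantity is at most $n/t$, by the first assertion. The same argument applies with $z$ in place of $x$.
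\end{proof}

The next proof builds a random grid from conditionally independent choices. This technique is familiar from work on Sidorenko's conjecture (see \cite{CKLL}).

\begin{thm}\label{upper}
Let $n\ge4$ and $\gamma=\lfloor (n-2)^2/4\rfloor$. Then
\[ J_n(L)\le C_nL^{\frac32+\frac1{4\gamma+2}}. \]
In particular, $J_n(L)\le J_4(L)\le CL^{5/3}$.
\end{thm}

\begin{proof}
We may assume that $J_n(L)>0$. By Lemma \ref{system}, there is an $(n,k)$-system with at most $L$ lines and $k=J_n(L)/L$. We may also assume that $t\ge4n(n+4\gamma)$, since otherwise $kL\le C_nL^{3/2}$. Let $a=\lfloor (n-2)/2\rfloor$ and $b=\lceil (n-2)/2\rceil$, so that $a+b=n-2$ and $ab=\gamma$.

We define random lines $v_{i,j}$ for $0\le i\le a$ and $0\le j\le b$. First let the \emph{border}
\[ (v_{a,0},\ldots,v_{1,0},v_{0,0},v_{0,1},\ldots,v_{0,b}) \]
be a stationary walk. Then take the pairs $(i,j)$ with $i,j\ge1$ in lexicographic order. When we reach $(i,j)$, the current walk has the consecutive terms $v_{i,j-1},v_{i-1,j-1},v_{i-1,j}$. We replace the middle one by a fresh sample $v_{i,j}$ from $q(\cdot\mid v_{i,j-1},v_{i-1,j})$. The current walk remains stationary, so Lemma \ref{square} applies at each step. Call the array \emph{good} if

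(a) the union of the lines of the border has rank $n$,

(b) $(v_{i,j-1},v_{i-1,j-1},v_{i-1,j},v_{i,j})$ is a quadrilateral for all $i,j\ge1$,

(c) $q(v_{i,j}\mid v_{i,j-1},v_{i-1,j})\le4\gamma/t$ for all $i,j\ge1$.

The border has $n-1$ lines, so (a) holds unless one of them lies in the closure of the preceding ones. By Lemma \ref{system}, this happens at a given step with probability at most $(nL/k)/k=n/t$. By Lemma \ref{square}, (b) fails with probability at most $4n\gamma/t$. By the same lemma and Markov's inequality, (c) fails with probability at most $1/4$. Hence the array is good with probability at least $1/2$.

Let us count the good arrays with a given border. Put
\[ F_{i,j}=\cl(v_{i,0}\cup\cdots\cup v_{0,0}\cup\cdots\cup v_{0,j}). \]
This flat depends only on the border, and by (a) its rank is $i+j+2$. By (b) and induction, $v_{i,j}\subseteq F_{i,j}$. On the other hand, $v_{i,j}\not\subseteq F_{i-1,j}$ when $i\ge1$. Indeed, $F_{i-1,j}$ contains $v_{i-1,0},\ldots,v_{i-1,j}$. If it contained $v_{i,j}$, then by (b) it would contain in turn $v_{i,j-1},\ldots,v_{i,0}$, and so it would equal $F_{i,j}$. Symmetrically, $v_{i,j}\not\subseteq F_{i,j-1}$ when $j\ge1$.

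It follows that $v_{i,j}$ meets $F_{i-1,j}$ in a single point $p$, and that $v_{i-1,j}\in\cL_p$. So once $v_{i,j}$ is known, there are at most $n$ possibilities for $v_{i-1,j}$, and likewise for $v_{i,j-1}$. By Lemma \ref{system}, there are at most $nL/k$ possibilities for the line $v_{a,b}\subseteq F_{a,b}$. Therefore at most $n^\gamma L/k$ good arrays have the given border.

By (c), each of them has conditional probability at most $(4\gamma/t)^\gamma$. We obtain
\[ \frac12\le \frac Lk\Big(\frac{4\gamma nL}{k^2}\Big)^{\gamma}. \]
Thus $k\le C_nL^{(\gamma+1)/(2\gamma+1)}$, which is the required bound.
\end{proof}

Theorem \ref{upper} answers the question of Guth and Suk.

\section{Matroids from sparse hypergraphs}

We now show that the limit $3/2$ in Theorem \ref{upper} cannot be lowered. The lines of our matroid will be the vertices of a random hypergraph, and the joints will be its edges. The rank function is a local form of Hrushovski's predimension construction \cite{H} (see \cite{E} for its relation to matroids). Localization is possible because small sets have small closures, as in the sparse random graphs of Shelah and Spencer \cite{SS}.

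Let $V$ be a set of size $L$ and let $s=\lceil n\log_2L\rceil$. Write $x_+=\max(x,0)$. For a family $\cT$ of $n$-subsets of $V$ and for $U\subseteq V$, put
\[ \mu(U)=2|U|-\sum_{T\in\cT}\big(2|T\cap U|-3\big)_+. \]
We say that $\cT$ is \emph{sparse} if $\mu(U)\ge3$ whenever $2\le|U|\le s$, and $\mu(U)\ge n+1$ whenever $s<|U|\le2s$.

\begin{lem}\label{random}
For $n\ge3$ and $L$ sufficiently large, there is a sparse family with at least $c_nL^{3/2}/\sqrt{\log L}$ members.
\end{lem}

\begin{proof}
Choose each $n$-subset independently with probability $p=\kappa L^{3/2-n}$, where $\kappa=16^{-n}/\sqrt{2s}$. Let $U$ be a set of size $u$, with $2\le u\le2s$. Put $\beta=2$ if $u\le s$, and $\beta=n$ otherwise. An \emph{obstruction} on $U$ is a family $\mathcal F$ of chosen sets, each meeting $U$ at least twice, such that
\[ \sum_{T\in\mathcal F}\big(2|T\cap U|-3\big)\ge2u-\beta. \]
An obstruction is nonempty, and a family with no obstructions is sparse.

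Let $z=4\sqrt{L/u}$, so that $z\ge1$. At most $u^dL^{n-d}$ of the $n$-subsets meet $U$ in exactly $d$ elements. Hence the expected number of obstructions on $U$ is at most
\[ z^{\beta-2u}\prod_{T:\,|T\cap U|\ge2}\big(1+pz^{2|T\cap U|-3}\big)
\le z^{\beta-2u}\exp\Big(\sum_{d=2}^n\kappa\,4^{2d-3}u^{3/2}\Big)\le z^{\beta-2u}e^u. \]
There are at most $(eL/u)^u$ sets $U$ of size $u$. Together they contribute at most $z^\beta(e^2/16)^u\le(16L)^{\beta/2}2^{-u}$. Summing over $u$, we expect at most $8L+(16L)^{n/2}2^{-s}\le9L$ obstructions. Delete one member of each obstruction. The remaining family is sparse, and its expected size is at least $\kappa n^{-n}L^{3/2}-9L$.
\end{proof}

Let $\cT$ be sparse. Let $E$ consist of the members of $\cT$ and of two new elements $v',v''$ for each $v\in V$. Put
\[ \ell_v=\{v',v''\}\cup\{T\in\cT:v\in T\}\qquad\text{and}\qquad \ell(U)=\bigcup_{v\in U}\ell_v. \]
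For $U\subseteq V$ and $X\subseteq E$, define
\[ f(U,X)=|X\cup\ell(U)|-\sum_{v\in U}\big(|\ell_v|-2\big),\qquad
\rho(X)=\min\Big(n+1,\ \min_{|U|\le s}f(U,X)\Big). \]

\begin{lem}\label{rank}
The function $\rho$ is the rank function of a simple matroid on $E$. The sets $\ell_v$ are lines of this matroid, and every $T\in\cT$ is an $n$-joint of these lines.
\end{lem}

\begin{proof}
We have $f(U,X)=\delta(U)+|X\setminus\ell(U)|$, where
\[ \delta(U)=2|U|-\sum_{T\in\cT}\big(|T\cap U|-1\big)_+=\mu(U)+\sum_{T\in\cT}\big(|T\cap U|-2\big)_+. \]
So $\delta(\emptyset)=0$ and $\delta(\{v\})=2$. Sparsity gives $\delta(U)\ge3$ for $2\le|U|\le s$, and $\delta(U)\ge n+1$ for $s<|U|\le2s$. It also gives
\begin{equation}\label{star}
\delta(U)\ge|T\cap U|+1\qquad\text{for }1\le|U|\le s\text{ and }T\in\cT.
\end{equation}

The function $\rho$ is integer-valued and nondecreasing, and $0\le\rho(X)\le|X|$. Let us check the submodular inequality for $X,Y\subseteq E$. It follows from monotonicity if $\rho(X)$ or $\rho(Y)$ equals $n+1$. Otherwise $\rho(X)=f(U,X)$ and $\rho(Y)=f(W,Y)$ with $|U|,|W|\le s$. Since $(X\cap Y)\cup\ell(U\cap W)$ is contained in both $X\cup\ell(U)$ and $Y\cup\ell(W)$, we have
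\[ f(U\cup W,X\cup Y)+f(U\cap W,X\cap Y)\le\rho(X)+\rho(Y). \]
The second term on the left is at least $\rho(X\cap Y)$. The first is at least $\rho(X\cup Y)$, by definition if $|U\cup W|\le s$, and because it is at least $n+1$ if $s<|U\cup W|\le2s$. Thus $\rho$ defines a matroid. It is simple because $\delta(U)\ge2$ for $1\le|U|\le s$.

The set $\ell_v$ has rank two, as $f(\{v\},\ell_v)=2$. Let $X$ contain $\ell_v$ properly. Then $f(U,X)\ge3$ when $U=\emptyset$, when $U=\{v\}$, and when $2\le|U|\le s$. When $U=\{w\}$ with $w\ne v$, the elements $v',v''$ give $f(U,X)\ge4$. Hence $\ell_v$ is a flat.

Finally, for $T\in\cT$ and $|U|\le s$ we have $f(U,\ell(T))\ge\delta(U)+2|T\setminus U|$. The right side is $2n$ if $U$ is empty, and is at least $n+1$ by \eqref{star} otherwise. So the $n$ lines $\ell_v$ through the point $T$ have a union of rank $n+1$.
\end{proof}

\begin{thm}\label{lower}
For $n\ge4$ and $L$ sufficiently large, $J_n(L)\ge c_nL^{3/2}/\sqrt{\log L}$. Consequently,
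\[ \lim_{n\to\infty}\ \limsup_{L\to\infty}\ \frac{\log J_n(L)}{\log L}=\frac32. \]
\end{thm}

\begin{proof}
Lemmas \ref{random} and \ref{rank} give the inequality. Together with Theorem \ref{upper}, it gives the limit.
\end{proof}

\section{Incidences in orientable matroids}

In this section we improve Theorem \ref{upper} for orientable matroids. The tool is a weighted form of Beck's theorem \cite{beck}, which we apply to the contraction by a line.

We need the Szemer\'edi--Trotter theorem in the following form. There is an absolute constant $C_0$ such that $m$ points and $R$ lines of a simple orientable matroid have at most
\begin{equation}\label{ST}
C_0\big(m^{2/3}R^{2/3}+m+R\big)
\end{equation}
incidences. In rank three, the Folkman--Lawrence theorem turns the points into pseudolines and the lines into vertices, and \eqref{ST} is the incidence bound for pseudolines of \cite{CEGSW}. Higher ranks reduce to rank three by truncation. Truncation preserves orientability, since it amounts to contracting a lexicographic extension in general position (see \cite[Section 7.2]{oriented}).

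We write $A\ll B$ if $A\le CB$ for an absolute constant $C$. By \eqref{ST}, for $d\ge2C_0$, the number $R$ of lines containing at least $d$ out of $m$ given points satisfies
\begin{equation}\label{rich}
R\ll m^2/d^3+m/d.
\end{equation}

Suppose that the points carry nonnegative integer weights $w$, and let $K$ be a positive integer. An ordered pair $(p,q)$ of distinct points is \emph{$K$-leading} if the line through $p$ and $q$ has at most $K$ points of weight at least $w(p)$. The $K$-leading pairs on a given line have at most $K$ different first entries, as one sees by considering the lightest of these entries.

\begin{lem}\label{leading}
There are absolute constants $K$ and $\eta>0$ with the following property. Let the points of a simple orientable matroid have total weight $W$, and let every point and every line have weight at most $\eta W$. Then the sum of $w(p)w(q)$ over the $K$-leading pairs is at least $W^2/4$.
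\end{lem}

\begin{proof}
Give a pair $(p,q)$ the weight $w(p)w(q)$. The pairs of distinct points with $w(p)\ge w(q)>0$ have total weight at least $(1-\eta)W^2/2$. Call such a pair \emph{bad} if it is not $K$-leading. It suffices to show that, for $K\ge2C_0$, the bad pairs have total weight $\ll(\eta+1/K)W^2$.

For $i\ge0$, let $Q_i$ be the set of points of weight at least $2^i$, and let $m_i=|Q_i|$. Then $\sum_i2^im_i\le2W$. A bad pair has $p\in Q_i\setminus Q_{i+1}$ and $q\in Q_j\setminus Q_{j+1}$ for some $i\ge j$, and its line contains more than $K$ points of $Q_i$.

Consider first the lines with more than $\max(K,\sqrt{m_i})$ points of $Q_i$. By \eqref{rich} their number is $\ll\sqrt{m_i}$, so by \eqref{ST} they have $\ll m_i$ incidences with $Q_i$. Each of them has weight at most $\eta W$. The corresponding bad pairs therefore have total weight $\ll\sum_i2^im_i\eta W\ll\eta W^2$.

Next fix $i\ge j$ and $d\in\{K,2K,4K,\ldots\}$ with $d<\sqrt{m_i}$. There are $\ll m_i^2/d^3$ lines with more than $d$ and at most $2d$ points of $Q_i$. Apply \eqref{ST} to these lines and to $Q_j$. The number of pairs in $Q_i\times Q_j$ that span one of them is
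\[ \ll d\Big(\frac{m_i^{4/3}m_j^{2/3}}{d^2}+m_j+\frac{m_i^2}{d^3}\Big)\ll\frac{m_im_j}{d}, \]
because $d^2\le m_i\le m_j$. Summing over $d$, $i$ and $j$, we find that the remaining bad pairs have total weight $\ll K^{-1}\sum_{i,j}2^{i+j}m_im_j\ll W^2/K$.
\end{proof}

\begin{thm}\label{orupper}
There is an absolute constant $C$ such that $\Jor_n(L)\le CL^{3/2}$ for all $n\ge4$.
\end{thm}

\begin{proof}
It is enough to treat $n=4$. By Lemma \ref{system}, we must show that a $(4,k)$-system with $N$ lines in a simple orientable matroid $M$ has $k^2\ll N$. Take $K$ and $\eta$ from Lemma \ref{leading}. We may assume that $k^2\ge4N/\eta$. Then, by Lemma \ref{system}, a flat of rank at most four contains at most $\eta k$ lines of the system.

Let $y\in\cL$. The simplification of $M/y$ is orientable. Its points and lines are the flats of $M$ of ranks three and four that contain $y$. Give each such plane a weight equal to the number of neighbors of $y$ in it. The total weight is $d(y)\ge k$, so Lemma \ref{leading} applies. Call a walk $(z,y,x)$ \emph{leading} if the pair $(\cl(y\cup z),\cl(y\cup x))$ is $K$-leading. There are $P=\sum_yd(y)^2$ walks with two steps, and at least $P/4$ of them are leading. By the Cauchy--Schwarz inequality, there are at least $P^2/(16N^2)$ quadruples $(z,y,x,y')$ for which both $(z,y,x)$ and $(z,y',x)$ are leading.

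At most $6P$ of these quadruples have $x\cap y=x\cap y'$ or $z\cap y=z\cap y'$. In each of the others, $x$ and $z$ lie in the flat $S=\cl(y\cup y')$. The planes $\cl(y\cup z)$ and $\cl(y\cup x)$ are distinct, so $S$ has rank four and is spanned by them.

Now fix the walk $(y,x,y')$, which can be done in $P$ ways. This determines $S$ and leaves at most $K$ possibilities for the plane $\pi=\cl(y\cup z)$. Since $S$ has rank four, $\pi$ does not contain $y'$. Hence $\pi$ meets $y'$ in a single point $p$, and $z$ is one of the three lines of $\cL_p\setminus\{y'\}$. We conclude that
\[ \frac{P^2}{16N^2}\le(6+3K)P. \]
As $P\ge Nk^2$, this gives $k^2\le16(6+3K)N$.
\end{proof}

\section{Orientable matroids with many joints}

We will construct a real configuration in which the $n$ lines through each point lie in a hyperplane. We then relax all these hyperplanes at once. The first lemma says that the result is orientable. It is a variant of the local perturbations of oriented matroids (see \cite[Section 7.3]{oriented}), and we give a direct proof.

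We recall the chirotope axiom \cite[Section 3.5]{oriented}. For a tuple $Y=(y_0,\ldots,y_r)$, let $Y_i$ denote $Y$ with $y_i$ omitted. A nonzero alternating map $\chi:E^r\to\{-1,0,1\}$ is a chirotope if, for all $A\in E^{r-1}$ and $Y\in E^{r+1}$, the signs
\[ \sigma_i=(-1)^i\chi(A,y_i)\,\chi(Y_i),\qquad 0\le i\le r, \]
either are all zero or include both $1$ and $-1$. The support of a chirotope is the set of bases of an orientable matroid.

\begin{lem}\label{relax}
Let $M$ be a rank-$r$ matroid on $E$, represented by vectors $x_e\in\bbR^r$, and let $\cH$ be a set of hyperplanes of $M$. For each $H\in\cH$, let $h_H:H\to\bbR$ be a function whose values satisfy every linear relation that holds among at most $r-1$ of the vectors $x_e$, $e\in H$. Let $N_H$ be the matroid of the vectors $(x_e,h_H(e))$, $e\in H$.

Then the bases of $M$, together with the independent $r$-sets of the matroids $N_H$, are the bases of an orientable matroid $M'$. The matroids $M$ and $M'$ have the same independent sets of size less than $r$.
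\end{lem}

\begin{proof}
Closures are taken in $M$. For an $r$-tuple $B$, write $[B]$ for the determinant of the vectors $x_e$, $e\in B$. For $H\in\cH$, choose a vector $\nu_H$ outside the span of $H$. The vectors $x_e+h_H(e)\nu_H$, $e\in H$, represent $N_H$, and we write $[B]_H$ for their determinants. By hypothesis, a subset of $H$ of size less than $r$ has the same linear relations in both representations. In particular, $[B]_H\ne0$ implies that any $r-1$ entries of $B$ are independent in $M$, so that $\cl(B)=H$. This also reduces the last assertion of the lemma to the first.

Define $\chi(B)=\sgn[B]_H$ if $\cl(B)=H\in\cH$, and $\chi(B)=\sgn[B]$ otherwise. This map is alternating and has the required support. Moreover, $\chi(B)=\sgn[B]_H$ for every tuple $B$ in $H\in\cH$.

Take $A$ and $Y$ for which some $\sigma_i$ is nonzero. We may assume that the entries of $Y$ are distinct, since otherwise the axiom follows from alternation. The tuple $A$ is independent in $M$ and spans a hyperplane $H$. For $Y$ there are two possibilities:

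(a) $Y$ has rank $r$ in $M$, and we put $c_i=(-1)^i[Y_i]$;

(b) $\cl(Y)=G\in\cH$ and $Y$ has rank $r$ in $N_G$, and we put $c_i=(-1)^i[Y_i]_G$.

In both cases $\sum_ic_ix_{y_i}=0$. The set $Z=\{y_i:c_i\ne0\}$ is a circuit of $M$ in case (a), and of $N_G$ in case (b). For $y_i\in Z$ we have $(-1)^i\chi(Y_i)=\sgn c_i$.

If $Z\not\subseteq H$, then the sum $\sum_ic_i[A,y_i]=0$ has a nonzero term, and hence terms of both signs. The sign of each nonzero term is $\sigma_i$, so the axiom holds. From now on, assume that $Z\subseteq H$.

Suppose that $|Z|<r$. Then $\chi$ vanishes on tuples containing $Z$, so $\sigma_i=0$ for $y_i\notin Z$. Thus $\chi(A,y_i)\ne0$ for some $y_i\in Z$, which forces $H\in\cH$. The hypothesis on $h_H$ gives $\sum_{y_i\in Z}c_i[A,y_i]_H=0$. The terms of this sum have the signs $\sigma_i$, so again the axiom holds.

Suppose finally that $|Z|\ge r$. Any $r-1$ elements of $Z$ are independent in $M$, so $\cl(Z)=H$. In case (b) we get $G=H$, and the axiom follows from the Grassmann--Pl\"ucker identity for the determinants $[\,\cdot\,]_H$. In case (a), $Y$ consists of $Z$ and one element outside $H$. For each $i$, one of the tuples $(A,y_i)$ and $Y_i$ is then a basis of $M$, and the other lies in $H$. Since some $\sigma_i$ is nonzero, $H\in\cH$. For $e\in H$, replace $x_e$ by $x_e+\varepsilon h_H(e)\nu_H$, with $\varepsilon>0$ small. The bases of $M$ keep their signs, and the determinant of a tuple $B$ in $H$ becomes $\varepsilon[B]_H$. The axiom follows from the Grassmann--Pl\"ucker identity for this real configuration.
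\end{proof}

Let $n\ge4$ and let $\Gamma=\bbZ^n/\bbZ(1,\ldots,1)$, with standard generators $e_1,\ldots,e_n$. The \emph{star} of $u\in\Gamma$ is the set
\[ \St(u)=\bigcup_{i=1}^n\,(u+\bbZ e_i). \]
Fix a transcendental number $\lambda>0$ and associate to $u$ the vector
\[ X_u=\big(\lambda^{u_i+u_j}\big)_{1\le i<j\le n}\in\bbR^{\binom n2}. \]
A change of representative multiplies $X_u$ by a positive scalar. The ratios of the coordinates of $X_u$ determine all the differences $u_i-u_j$, so different elements of $\Gamma$ give non-proportional vectors. Translations of $\Gamma$ act on these vectors by invertible diagonal matrices. It is therefore enough to study the star of $0$.

Let $f_i\in\bbR^{\binom n2}$ be the indicator vector of the pairs containing $i$. The vectors $f_1,\ldots,f_n$ are linearly independent. With the representatives $te_i$, we have
\begin{equation}\label{vectors}
X_0=\tfrac12(f_1+\cdots+f_n)\qquad\text{and}\qquad X_{te_i}=X_0+(\lambda^t-1)f_i.
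\end{equation}

\begin{lem}\label{tangent}
With this notation the following hold.

(i) The vector $X_v$ lies in the span of $f_1,\ldots,f_n$ if and only if $v\in\St(0)$.

(ii) Suppose that a linear relation among at most $n$ of the vectors \eqref{vectors} has a nonzero sum of coefficients. Then $n=4$, and the support of the relation contains $te_i$ and $-te_j$ for some $t\ne0$ and distinct $i,j\in\{1,2,3\}$.
\end{lem}

\begin{proof}[Proof of (i)]
One direction is \eqref{vectors}. For the other, put $s_i=\lambda^{v_i}$ and suppose that $s_is_j=a_i+a_j$ for all $i\ne j$. For distinct $i,j,k,l$ we get $s_is_j+s_ks_l=s_is_k+s_js_l$, that is,
\[ (s_i-s_l)(s_j-s_k)=0. \]
If $s_i\ne s_l$, then the other $n-2\ge2$ numbers have a common value. The equation $(s_i-s_j)(s_l-s_k)=0$ shows that $s_i$ or $s_l$ also has this value. So all the coordinates of $v$, with at most one exception, are equal.
\end{proof}

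\begin{proof}[Proof of (ii)]
Write the relation as $\sum_vc_vX_v=0$ with $\sum_vc_v=1$. The coefficient of $f_i$ gives $\sum_{t\ne0}c_{te_i}(\lambda^t-1)=-1/2$. Hence the support contains, for each $i$, an element $t_ie_i$ with $t_i\ne0$. It has no room for other elements. Solving for the coefficients and adding them, we obtain
\[ \sum_{i=1}^n\frac1{\lambda^{t_i}-1}=-2. \]
Since $\lambda$ is transcendental, this is an identity of rational functions in $\lambda$. Letting $\lambda\to\infty$ shows that exactly two of the $t_i$ are negative. Letting $\lambda\to0$ shows that exactly two are positive. So $n=4$, and the $t_i$ are $a,b,-c,-d$ in some order, with $a,b,c,d>0$. The identity becomes
\[ \frac1{\lambda^a-1}+\frac1{\lambda^b-1}=\frac1{\lambda^c-1}+\frac1{\lambda^d-1}. \]
The orders of vanishing at infinity give $\min(a,b)=\min(c,d)$, and cancellation then gives $\max(a,b)=\max(c,d)$. Thus the $t_i$ form two pairs of opposite numbers. One of these pairs does not involve $t_4$.
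\end{proof}

We call a finite nonempty set $E\subseteq\Gamma$ \emph{admissible} if it satisfies two conditions. First, no coset $u+\bbZ e_i$ meets $E$ in exactly one element. Second, if $n=4$, then $E$ contains no triple $u$, $u+te_i$, $u-te_j$ with $t\ne0$ and distinct $i,j\in\{1,2,3\}$.

\begin{lem}\label{admissible}
Let $E$ be admissible. There is a simple orientable matroid of rank $n+1$ on $E$ in which the sets $E\cap(u+\bbZ e_i)$, for $u\in E$ and $1\le i\le n$, are lines, and every element of $E$ is an $n$-joint of these lines.
\end{lem}

\begin{proof}
Consider the simple matroid of the vectors $X_u$, $u\in E$. By \eqref{vectors} and Lemma \ref{tangent}(i), for $u\in E$ the set $H_u=E\cap\St(u)$ is a flat of rank $n$. Since $X_0,f_i,f_j$ are independent for $i\ne j$, each set $E\cap(u+\bbZ e_i)$ is a flat of rank two.

If $v=u+te_i\in E$ with $t\ne0$, then $H_v$ contains an element $u+te_i+t'e_j$ with $j\ne i$ and $t'\ne0$. As $n\ge4$, this element is not in $H_u$. Hence the flats $H_u$ are distinct, and the matroid has rank at least $n+1$. Its truncation $M$ to rank $n+1$ is represented by the images of the $X_u$ under a generic linear map to $\bbR^{n+1}$. This map is injective on the span of each $H_u$, and the $H_u$ are hyperplanes of $M$.

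To define a function on $H_u$, translate $u$ to $0$ and scale the vectors as in \eqref{vectors}. Give each of them the value $1$. (When a vector is rescaled, its value is rescaled with it.) By Lemma \ref{tangent}(ii) and admissibility, these values satisfy every linear relation among at most $n$ vectors of $H_u$. The lifted vectors span the same space as $(X_0,1),(f_1,0),\ldots,(f_n,0)$, so $N_{H_u}$ has rank $n+1$.

Apply Lemma \ref{relax} with $r=n+1$ and $\cH=\{H_u:u\in E\}$. The resulting orientable matroid is simple and has the same lines as $M$. In it the set $H_u$, which is the union of the $n$ given lines through $u$, has rank $n+1$.
\end{proof}

\begin{thm}\label{orlower}
Let $L$ be sufficiently large.

(i) If $n\ge5$, then $\Jor_n(L)\ge c_nL^{(n-1)/(n-2)}$.

(ii) $\Jor_4(L)\ge L^{3/2}e^{-C\sqrt{\log L}}$. Consequently, $\Jor_4(L)=L^{3/2-o(1)}$.
\end{thm}

\begin{proof}
Let $k$ be the largest integer with $n(n-1)k^{n-2}\le L$, and let $E_0$ be the image of $\{0,\ldots,k-1\}^n$ in $\Gamma$. Then $|E_0|\ge k^{n-1}$, and a coset of $\bbZ e_i$ that meets $E_0$ does so in at least $k$ elements. Such a coset is determined by a point of $\{0,\ldots,k-1\}^{n-1}$ with a zero coordinate: omit the $i$th coordinate and subtract the minimum of the others. So at most $n(n-1)k^{n-2}\le L$ cosets meet $E_0$, counting all $i$. For $n\ge5$ the set $E_0$ is admissible, and Lemma \ref{admissible} gives (i).

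Let $n=4$. By Behrend's theorem \cite{behrend}, there is a set $B\subseteq\{1,\ldots,k\}$ with no three-term arithmetic progression and with $|B|\ge ke^{-C\sqrt{\log k}}$. The map $\varphi(u)=u_1+u_2+u_3-3u_4$ is well defined on $\Gamma$, and $|\varphi|<3k$ on $E_0$. By averaging over the integers $a$ with $-4k\le a<3k$, we find one for which the set
\[ E_1=\{u\in E_0:\varphi(u)\in a+B\} \]
has at least $k^2|B|/7$ elements. The map $\varphi$ sends a triple $u$, $u+te_i$, $u-te_j$ with $t\neq0$ and $i,j\le3$ to a three-term progression. Hence $E_1$ contains no such triple.

As long as some coset $u+\bbZ e_i$ contains exactly one remaining element, delete that element. Each deletion empties a coset, so there are at most $12k^2$ deletions. What remains is an admissible set with at least $k^2(|B|/7-12)$ elements. Lemma \ref{admissible} gives the inequality in (ii), and Theorem \ref{orupper} gives the matching exponent.
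\end{proof}

Both exponents in Theorem \ref{orlower} exceed $n/(n-1)$. So the joints theorem is false for oriented matroids of rank $n+1$, for every $n\ge4$.

\section{Concluding remarks}

The proof of Theorem \ref{orupper} uses orientability only through the bound \eqref{ST} in contractions by lines. Hence it applies to every minor-closed class of matroids that satisfies the Szemer\'edi--Trotter theorem.

We have not determined the exponent of $J_n(L)$ for a fixed $n\ge4$. For $n=4$ it lies between $3/2$ and $5/3$. For orientable matroids and $n\ge5$, the exponent lies between $(n-1)/(n-2)$ and $3/2$, and we do not know whether it tends to $1$.

Our orientable construction gives nothing for $n=3$, because the vectors $X_u$ then span only three dimensions and a star is no longer a hyperplane. Whether $\Jor_3(L)=O(L^{3/2})$ is left open.

\end{document}
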